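\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarksnumbered]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Vanishing discount for mean field games]
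{On the vanishing discount limit for first-order mean field games:
strong convergence and the additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing discount limit for stationary first-order mean field games with a local coupling, allowing the limit density to vanish. Let $u^\e$ be the value function and $\lambda$ the ergodic constant. For mechanical Hamiltonians with a smooth potential, in any dimension, we prove that $u^\e+\lambda/\e$ converges uniformly for almost every total mass, and we identify the limit. Exceptional masses occur even for analytic data. If the coupling has critical points, they may form a set of positive measure, but convergence in the mean over the mass holds for every separable Hamiltonian. The starting point is the strong convergence of the whole family modulo constants, which we prove for non-separable monotone Hamiltonians with no relation between the growth exponents and the dimension.
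\end{abstract}

\maketitle

\section{Introduction}
This paper is about the limit $\e\to0$ in the discount mean field game system
\begin{equation}\label{DP}
\begin{cases}
\ \e u^\e+H(x,Du^\e,m^\e)=0&\quad\text{in }\T^d,\\
\ \e m^\e-\div\big(m^\e D_pH(x,Du^\e,m^\e)\big)=\e\nu&\quad\text{in }\T^d.
\end{cases}
\end{equation}
Here $\T^d=\R^d/\mathbb{Z}^d$, the unknowns are the value function $u^\e$ and the density $m^\e\ge0$, and $\nu\ge0$ is the given distribution of the entering players. We call $M:=\int\nu$ the \emph{mass}. Integrals are over $\T^d$ and with respect to $dx$ unless indicated otherwise. The corresponding \emph{ergodic problem} is to find $(u,m,\lambda)$ with $\int m=M$ and
\begin{equation}\label{EP}
\begin{cases}
\ H(x,Du,m)=\lambda&\quad\text{in }\T^d,\\
\ -\div\big(mD_pH(x,Du,m)\big)=0&\quad\text{in }\T^d.
\end{cases}
\end{equation}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. First-order systems with a local coupling are usually solved in a weak sense; see \cite{Car,CG} for the variational approach and \cite{FGU} for an approach by monotone operators. The density in \eqref{EP} may vanish, and then $u$ need not be unique up to constants.

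For a single convex and coercive Hamilton--Jacobi equation, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that $u^\e+\lambda/\e$ converges uniformly. Convexity cannot be omitted \cite{Zil}. For \eqref{DP} the corresponding question has two parts: whether $u^\e$ converges modulo constants, and whether the additive constant $\int u^\e+\lambda/\e$ converges.

The first part has been studied for $H=H_0(x,p)-f(x,m)$ and $\nu\equiv1$. After the work of Gomes, Mitake and Terai \cite{GMT} on quadratic Hamiltonians, Mitake and Terai \cite[Theorems 1.2 and 1.3]{MT} proved weak convergence along subsequences, under a relation between the growth exponents and the dimension. They also showed that every limit minimizes a linear functional on the set of solutions to \eqref{EP}. Terai \cite{Ter} obtained weak convergence of the whole family, provided that the gradients of any two minimizers agree on a certain subset of $\{m=0\}$. He verified this condition for $d=1$ and for a specific Hamiltonian in higher dimensions. Nonlocal couplings are considered in \cite{IMWX}.

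The second part was answered affirmatively for second-order systems in \cite{CP}, and for $H_0=\frac12|p|^2+V(x)$ in \cite{GMT} when the solutions are classical and $m>0$. We know of no earlier result on it for first-order systems with a local coupling and a vanishing density.

We settle the first part in the strong topology, for a class of Hamiltonians which contains that of \cite{MT} as well as congestion models. We then turn to the second part. The direct analogue of \cite{DFIZ} turns out to be false, even for $H=\frac12p^2+V(x)-m$ with a trigonometric polynomial $V$. We prove that it is nevertheless true for almost every mass if $H$ is mechanical with a smooth potential, and that it is true in the mean over the mass under the assumptions of \cite{MT} alone.

\subsection{Assumptions}
Unless stated otherwise, the following conditions are in force.
\begin{enumerate}[label=(A\arabic*)]
\item $H$ and $D_pH$ are continuous on $\T^d\times\R^d\times[0,\infty)$, and $H$ is strictly convex in $p$.
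\item There are $q,r>1$, $0\le\alpha<1+q(r-1)$ and $C>0$ such that
\[
\frac{|p|^r}{C(1+m)^\alpha}-C(1+m)^{q-1}\le H(x,p,m)\le\frac{C|p|^r}{(1+m)^\alpha}-\frac{m^{q-1}}{C}+C.
\]
\item (Lasry--Lions monotonicity.) If $m_1\ne m_2$, and the index $i$ denotes evaluation at $(x,p_i,m_i)$, then
\[
-(H_1-H_2)(m_1-m_2)+(m_1D_pH_1-m_2D_pH_2)\cdot(p_1-p_2)>0.
\]
\item $0\le\nu\in L^\infty(\T^d)$, and the support $\supp\nu$ of the measure $\nu\,dx$ is the closure of a nonempty connected open set $\Omega$.
\end{enumerate}
We write $q',r'$ for the conjugate exponents, $a_\pm:=\max\{\pm a,0\}$, and
\[
\gamma:=\frac{rq}{q-1+\alpha}>1,\qquad \nm{v}:=v-\frac1M\int v\nu .
\]

We call $H$ \emph{separable} if $H=H_0(x,p)-f(x,m)$ with $H_0$ and $f$ as in \cite{MT}. This means that $H_0$, $D_pH_0$ and $f$ are continuous, $H_0$ is strictly convex in $p$, $f$ is strictly increasing in $m$, and
\[
C^{-1}|p|^r-C\le H_0\le C|p|^r+C,\qquad C^{-1}m^{q-1}-C\le f\le Cm^{q-1}+C.
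\]
Then (A1)--(A3) hold with $\alpha=0$ and $\gamma=q'r$. A non-separable example is the congestion Hamiltonian $\frac1r(1+m)^{-\alpha}|p+P(x)|^r-f(x,m)$ with $P$ continuous and $0<\alpha\le4/r'$. This is Lions' monotonicity range; cf.\ \cite{AP}.

We call a separable Hamiltonian \emph{mechanical} if
\begin{equation}\label{mech}
H=K(x,p)+V(x)-f(m),
\end{equation}
where $K\in C^1(\T^d\times\R^d)$ is positively $r$-homogeneous in $p$, $f(0)=0$, and $f$ is $C^1$ with $f'>0$ on $(0,\infty)$. The model case is $\frac1r|p|^r+V(x)-m^{q-1}$, with arbitrary $q,r>1$.

\begin{definition}
A pair $(u^\e,m^\e)\in(W^{1,\gamma}\cap L^\infty)(\T^d)\times L^q(\T^d)$ is a \emph{weak solution} to \eqref{DP} if
\begin{enumerate}[label=(\roman*)]
\item $m^\e\ge0$ and $\int m^\e=M$;
\item $\e u^\e+H(x,Du^\e,m^\e)\le0$ a.e., with equality a.e.\ in $\{m^\e>0\}$;
\item the second equation of \eqref{DP} holds in the sense of distributions.
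\end{enumerate}
Weak solutions $(u,m,\lambda)\in W^{1,\gamma}(\T^d)\times L^q(\T^d)\times\R$ to \eqref{EP} are defined in the same way, with $-\lambda$ in place of $\e u^\e$ in (ii) and \eqref{EP} in place of \eqref{DP} in (iii).
\end{definition}
The flux in (iii) is integrable by Lemma \ref{lem:structure} below. If $H$ is separable and $\nu\equiv1$, a weak solution to \eqref{DP} is the unique weak solution given by \cite[Theorem 1.1]{MT}.

\subsection{Main results}
We will see that \eqref{EP} has weak solutions, and that they all have the same $(m,\lambda)$. Let $\cE$ be the set of their first components. The selection problem of \cite{GMT,MT} is
\begin{equation}\label{select}
\min_{v\in\cE}\int\nm{v}\,m=\min_{v\in\cE}\int v\,(m-\nu).
\end{equation}

\begin{theorem}[Strong convergence]\label{thm:strong}
Problem \eqref{select} has a minimizer $\bar u$ with $\int\bar u\nu=0$. It is continuous, and unique on $\overline\Omega$. For small $\e>0$, system \eqref{DP} has a weak solution, and $m^\e$ and $u^\e|_{\overline\Omega}$ are unique. As $\e\to0$,
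\begin{gather*}
\nm{u^\e}\to\bar u\quad\text{uniformly on $\overline\Omega$ and strongly in }W^{1,\gamma}(\Omega),\\
m^\e\to m\quad\text{strongly in }L^q(\T^d),\qquad \e u^\e\to-\lambda\quad\text{uniformly on }\overline\Omega.
\end{gather*}
Moreover, $H(x,D\bar u,m)=\lambda$ a.e.\ in $\Omega$, and $H(x,D\bar u,0)\ge\lambda$ in $\Omega$ in the viscosity sense.
\end{theorem}

To study the additive constant, we take $\nu\equiv M$ and show the dependence on $M>0$ by a subscript. Equivalently, one may keep $\nu\equiv1$ and use the coupling $f(x,Mm)$. Set
\[
c_\e(M):=\int u^\e_M+\frac{\lambda_M}{\e},\qquad T(M):=\max_{v\in\cE_M}\int v\,(M-m_M).
\]
By Theorem \ref{thm:strong},
\begin{equation}\label{expansion}
u^\e_M+\frac{\lambda_M}{\e}=c_\e(M)+\bar u_M+o(1)\quad\text{in }C(\T^d)\cap W^{1,\gamma}(\T^d).
\end{equation}
Thus the optimizer of the selection problem gives the shape of the limit. The next two theorems say that the derivative of its optimal value gives the constant.

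\begin{theorem}[Convergence in the mean]\label{thm:mean}
If $H$ is separable, then
\[
\lim_{\e\to0}\int_a^bc_\e(M)\,dM=T(b)-T(a)\quad\text{for all }0<a<b.
\]
\end{theorem}

For a mechanical Hamiltonian, we call $M$ \emph{regular} if $V$ is $C^2$ and $DV\ne0$ in a neighborhood of the set $\{V=\lambda_M\}$, which may be empty. We denote by $D^+T(M)$ the set of $c\in\R$ such that $T(M+h)\le T(M)+ch+o(h)$ as $h\to0$.

\begin{theorem}[Convergence for almost every mass]\label{thm:ae}
Let $H$ be mechanical.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $M$ is regular, then $c_\e(M)$ stays bounded as $\e\to0$, and its limit points belong to $D^+T(M)$. It converges for all regular $M$ outside an at most countable set.
\item If $V\in C^{\max\{2,d\}}(\T^d)$, then for almost every $M>0$ the derivative $T'(M)$ exists and
\[
u^\e_M+\frac{\lambda_M}{\e}\to\bar u_M+T'(M)\quad\text{uniformly and strongly in }W^{1,\gamma}(\T^d).
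\]
\end{enumerate}
\end{theorem}

No smallness of $V$ is required, and $\{m_M>0\}$ may have several components. Our last theorem shows the limits of these results.

\begin{theorem}[Divergence]\label{thm:div}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $d=1$, $\nu\equiv1$ and $H=\frac12p^2+\frac83\cos^4(2\pi x)(1+\cos2\pi x)-m$. Then $\lambda=0$, and $\max u^\e\le-c\,\e^{-1/6}$ for some $c>0$ and all small $\e$.
\item There is a separable Hamiltonian $\frac12p^2+V(x)-f(m)$ with $V\in C^\infty(\T)$ and $f\in C^\infty([0,\infty))$ with the following property. For all $M$ in a set of positive measure, $u^\e_M+\lambda_M/\e$ stays bounded as $\e\to0$ but converges at no point.
\item There are a constant $\nu>0$ and a smooth Hamiltonian on $\T^2$, which satisfies {\rm(A1)--(A3)} except that it is only convex in $p$, such that the weak solution is unique for small $\e$ and $\nm{u^\e}$ has no limit in the sense of distributions.
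\item There are a separable Hamiltonian on $\T$ and a bounded $\nu\ge0$ whose support consists of two arcs, such that $\nm{u^\e}$ does not converge pointwise on $\supp\nu$.
\end{enumerate}
\end{theorem}

By (i), Theorem \ref{thm:ae} does not extend to all masses. By (ii), the condition $f'>0$ cannot be dropped from it, and Theorem \ref{thm:mean} cannot be improved to convergence almost everywhere. By (iii) and (iv), neither the strict convexity nor the connectedness can be dropped from Theorem \ref{thm:strong}. We leave open whether the countable set in Theorem \ref{thm:ae} (i) can be nonempty, and whether Theorem \ref{thm:ae} (ii) holds for general smooth Tonelli Hamiltonians $H_0$ when $f'>0$.

\medskip
The plan of the paper is the following. Section \ref{sec:wp} gives existence and estimates which are uniform in $\e$. Theorem \ref{thm:strong} is proved in Section \ref{sec:strong}. Section \ref{sec:const} contains the proofs of Theorems \ref{thm:mean} and \ref{thm:ae}, and computes the constant in the example of \cite{MT}. The examples of Theorem \ref{thm:div} are constructed in Section \ref{sec:div}.

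\section{Existence and uniform estimates}\label{sec:wp}
In this section (A4) is not needed. We only assume that $0\le\nu\le N$ and $M>0$.

\subsection{Elimination of the density}
Following an idea of Lions, also used in \cite{GMT,ADGU}, we reduce the system to one equation in divergence form. By (A3) with $p_1=p_2$ and by (A2), $H$ decreases strictly to $-\infty$ as $m\to\infty$. Hence
\[
\mu(x,s,p):=\min\{m\ge0\mid s+H(x,p,m)\le0\},\qquad J(x,s,p):=\mu\,D_pH(x,p,\mu)
\]
are well defined and continuous. Condition (ii) in the definition of weak solutions says that $m^\e=\mu(x,\e u^\e,Du^\e)$, respectively $m=\mu(x,-\lambda,Du)$. For $z_i=(s_i,p_i)$ we write $\mu_i=\mu(x,z_i)$, $J_i=J(x,z_i)$ and
\[
\cD(x,z_1,z_2):=(\mu_1-\mu_2)(s_1-s_2)+(J_1-J_2)\cdot(p_1-p_2).
\]

\begin{lemma}\label{lem:structure}
{\rm(i)} We have $\cD\ge0$. If $\cD(x,z_1,z_2)=0$, then $\mu_1=\mu_2=0$ or $z_1=z_2$.

{\rm(ii)} For every $R>0$ there is $C_R$ such that, for $|s|\le R$,
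\[
\mu^q\le C_R(1+|p|)^\gamma,\qquad|J|\le C_R(1+|p|)^{\gamma-1},\qquad J\cdot p\ge C_R^{-1}|p|^\gamma-C_R.
\]
\end{lemma}

\begin{proof}
(i) Let $\eta_i:=-s_i-H(x,p_i,\mu_i)\ge0$, so that $\mu_i\eta_i=0$. Then $\cD$ is the sum of $\mu_1\eta_2+\mu_2\eta_1$ and the expression in (A3) with $m_i=\mu_i$. It is therefore positive if $\mu_1\ne\mu_2$. If $\mu_1=\mu_2$, it equals $\mu_1(D_pH_1-D_pH_2)\cdot(p_1-p_2)\ge0$. If this vanishes and $\mu_1>0$, then $p_1=p_2$ by (A1), and $s_1=-H(x,p_1,\mu_1)=s_2$.

(ii) If $\mu=0$, then $J=0$, and $|p|\le C_R$ by (A2). If $\mu>0$, then $|H(x,p,\mu)|\le R$. By (A2), $(1+\mu)^{q-1+\alpha}$ is then comparable to $(1+|p|)^r$, that is, $(1+\mu)^q$ is comparable to $(1+|p|)^\gamma$. It follows that $|H(x,\cdot,\mu)|\le C_R(1+\mu)^{q-1}$ on the ball of radius $2(1+|p|)$ about the origin. Convexity gives $|D_pH(x,p,\mu)|\le C_R(1+\mu)^{q-1}/(1+|p|)$, which is the bound on $|J|$. Finally,
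\[
J\cdot p\ge\mu\big(H(x,p,\mu)-H(x,0,\mu)\big)\ge\mu\,(C^{-1}\mu^{q-1}-C-R).\qedhere
\]
\end{proof}

By (ii) and mollification, the second equation of \eqref{DP} can be tested with any function in $W^{1,\gamma}\cap L^\infty$, and that of \eqref{EP} with any function in $W^{1,\gamma}$.

\subsection{Quasi-minimality}
H\"older continuity of the value function in stationary first-order games was proved in \cite{ADGU}. We need bounds independent of $\e$, and we obtain them from the inequality
\begin{equation}\label{Qmin}
\int_{\{w\ne u\}}|Du|^\gamma\le Q\int_{\{w\ne u\}}(1+|Dw|^\gamma).
\end{equation}
We use the regularity theory of scalar quasi-minima of Giaquinta and Giusti \cite{GG} (see also \cite[Chapters 6 and 7]{Giu}) in the following form. Suppose that $u\in W^{1,\gamma}(B_2)$ satisfies \eqref{Qmin} whenever $w-u\in W^{1,\gamma}$ has compact support in the ball $B_2\subset\R^d$. Then
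\begin{equation}\label{GGest}
\|u\|_{C^{0,\beta}(B_1)}+\|Du\|_{L^{\gamma_1}(B_1)}\le C\big(1+\|u\|_{W^{1,\gamma}(B_2)}\big),
\end{equation}
where $\beta\in(0,1)$, $\gamma_1>\gamma$ and $C$ depend only on $d,\gamma,Q$.

\begin{lemma}\label{lem:reg}
Let $u\in W^{1,\gamma}(\T^d)$ satisfy \eqref{Qmin} for all $w\in W^{1,\gamma}(\T^d)$. Then
$[u]_{C^{0,\beta}}+\|Du\|_{L^{\gamma_1}}\le C(d,\gamma,Q)$, and $u$ is differentiable almost everywhere.
\end{lemma}

\begin{proof}
Taking $w=0$ gives $\int|Du|^\gamma\le Q$. For $0<\rho\le1/8$ and $k\in\R$, the function $y\mapsto(u(x_0+\rho y)-k)/\rho$ satisfies \eqref{Qmin} in $B_2$. Let $k$ be the mean of $u$ on $B_{2\rho}(x_0)$, and apply \eqref{GGest} and Poincar\'e's inequality. For $\rho=1/8$ we get the asserted bound. For general $\rho$ we get
\[
\frac1\rho\osc_{B_\rho(x_0)}u\le C+C\Big(\rho^{-d}\int_{B_{2\rho}(x_0)}|Du|^\gamma\Big)^{1/\gamma}.
\]
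The right-hand side stays bounded as $\rho\to0$ for almost every $x_0$. As in \cite{Boj}, Stepanov's theorem now gives the differentiability.
\end{proof}

For $\e,R>0$ let $\cK:=\{u\in W^{1,\gamma}(\T^d)\mid|\e u|\le R\}$, and for $u\in\cK$ set
\[
A(u)[\phi]:=\int\e\big(\mu(x,\e u,Du)-\nu\big)\phi+J(x,\e u,Du)\cdot D\phi .
\]

\begin{lemma}\label{lem:Q}
Suppose that $u\in\cK$ satisfies
\begin{equation}\label{VI}
A(u)[w-u]\ge0\quad\text{for all }w\in\cK.
\end{equation}
Then \eqref{Qmin} holds for all $w\in W^{1,\gamma}(\T^d)$, with $Q$ depending only on $H,R,N$. If $(u,m,\lambda)$ is a weak solution to \eqref{EP}, the same is true with $Q$ depending only on $H$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $w\in\cK$ and $E=\{w\ne u\}$. Since $\e|w-u|\le2R$, inequality \eqref{VI} gives
\[
\int_EJ\cdot Du\le\int_E|J||Dw|+2R\int_E(\mu+N).
\]
Lemma \ref{lem:structure} (ii) and Young's inequality yield \eqref{Qmin}, because $\gamma/q<\gamma$. For general $w$, apply this to the truncation $\tilde w$ of $w$ at $\pm R/\e$. We have $|D\tilde w|\le|Dw|$ and $\{\tilde w\ne u\}\subset\{w\ne u\}$. On the difference of these two sets $|\e u|=R$, so $Du=0$ a.e.\ there. This proves \eqref{Qmin}. For \eqref{EP}, test the equation with $w-u$ directly.
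\end{proof}

In particular, the value function of every weak solution to \eqref{DP} or \eqref{EP} has a continuous representative, which we always use.

\begin{proposition}\label{prop:exist}
There are $\e_0,C,\beta>0$ and $\gamma_1>\gamma$, depending only on $H$ and $N$, such that for $0<\e<\e_0$ system \eqref{DP} has a weak solution with
\begin{equation}\label{unif}
\|\e u^\e\|_{L^\infty}+[u^\e]_{C^{0,\beta}}+\|Du^\e\|_{L^{\gamma_1}}\le C.
\end{equation}
Any two weak solutions have the same density, and their value functions agree on $\supp\nu$.
\end{proposition}

\begin{proof}
Choose $R_0>0$ with $H(x,0,0)\le R_0$ and $H(x,p,N+1)\ge-R_0$ for all $x,p$. Then
\begin{equation}\label{barrier}
\mu(x,-R_0,0)=0,\qquad\mu(x,s,p)\ge N+1\quad\text{for }s\ge R_0.
\end{equation}
Let $R=R_0+1$. The set $\cK$ is closed and convex in the reflexive space $Y=W^{1,\gamma}\cap L^{q'}$. By Lemma \ref{lem:structure}, $A:\cK\to Y^*$ is continuous and monotone. It is coercive, since $A(u)[u]\ge C^{-1}\|Du\|_{L^\gamma}^\gamma-C$ and $\cK$ is bounded in $L^\infty$. For such operators the variational inequality \eqref{VI} has a solution $u$ \cite[Chapter III, Section 1]{KS}. By Lemmas \ref{lem:reg} and \ref{lem:Q}, $u$ satisfies \eqref{unif}. Hence $\e\osc u<1$ if $\e_0$ is small.

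We claim that the constraint is inactive. If $\max\e u=R$, then $\e u>R_0$ everywhere, and $u-t\in\cK$ for small $t>0$. Thus $A(u)[1]\le0$, contrary to \eqref{barrier}. If $\min\e u=-R$, then $u<w:=-R_0/\e$ everywhere. Monotonicity and \eqref{barrier} give the contradiction
\[
0\le A(u)[w-u]\le A(w)[w-u]=-\e\int\nu\,(w-u)<0.
\]
So $\max|\e u|<R$, and $A(u)[\phi]=0$ for all smooth $\phi$. Therefore $(u,\mu(x,\e u,Du))$ is a weak solution.

Given two weak solutions, test the difference of their equations with $u_1-u_2$. This gives $\int\cD=0$. By Lemma \ref{lem:structure} (i), $m_1=m_2$, and $(u_1,Du_1)=(u_2,Du_2)$ a.e.\ in $\{m_1>0\}$. Testing the equation for $m_1$ with $|u_1-u_2|$, we obtain $\int\nu|u_1-u_2|=0$.
\end{proof}

From now on, $(u^\e,m^\e)$ is a weak solution satisfying \eqref{unif}. We write $z^\e:=(\e u^\e,Du^\e)$ and $J^\e:=J(x,z^\e)$, so that
\begin{equation}\label{test}
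\int J^\e\cdot D\phi=\e\int(\nu-m^\e)\phi\quad\text{for all }\phi\in W^{1,\gamma}\cap L^\infty.
\end{equation}

\section{Selection and strong convergence}\label{sec:strong}

\subsection{Stability}
By \eqref{unif}, every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{subseq}
\nm{u^\e}\to u\ \text{ uniformly and weakly in }W^{1,\gamma}(\T^d),\qquad\e u^\e\to-\lambda\ \text{ uniformly},
\end{equation}
for some function $u$ and some constant $\lambda$.

\begin{proposition}\label{prop:stab}
Assume \eqref{subseq}, and set $m:=\mu(x,-\lambda,Du)$. Then $(u,m,\lambda)$ is a weak solution to \eqref{EP}, $m^\e\to m$ in $L^q(\T^d)$, and $Du^\e\to Du$ in measure on $\{m>0\}$. All weak solutions to \eqref{EP} have the same $(m,\lambda)$.
\end{proposition}

\begin{proof}
Let $z=(-\lambda,Du)$. By \eqref{test},
\[
\int\cD(x,z^\e,z)=\int(m^\e-m)(\e u^\e+\lambda)+\e\int(\nu-m^\e)(\nm{u^\e}-u)-\int J(x,z)\cdot D(u^\e-u),
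\]
and this tends to $0$. The continuous function $\Xi(x,z_1,z_2):=|\mu_1-\mu_2|+|J_1-J_2|+\mu_2|p_1-p_2|$ vanishes wherever $\cD$ does. Hence, for each compact set and each $\eta>0$, there is $C$ with $\Xi\le\eta+C\cD$ on that set. Since $z^\e$ is bounded in $L^1$, it follows that $\Xi(x,z^\e,z)\to0$ in measure. By \eqref{unif} and Lemma \ref{lem:structure} (ii), $(m^\e)^q$ and $J^\e$ are uniformly integrable. Thus $m^\e\to m$ in $L^q$ and $J^\e\to J(x,z)$ in $L^1$, and we can pass to the limit in \eqref{test}.

For two weak solutions to \eqref{EP}, the equations and the equality of the masses give $\int\cD=0$. The last assertion follows from Lemma \ref{lem:structure} (i).
\end{proof}

\subsection{Uniqueness of the minimizer}
Terai \cite{Ter} combined the bump construction of Perron's method \cite{Ish} with strict convexity in the interior of $\{m=0\}$. The next lemma and Lemma \ref{lem:reg} allow us to run his argument at every point of $\Omega$, with no information on the set $\{m=0\}$.

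\begin{lemma}\label{lem:sub}
We have $\cE=\{v\in W^{1,\gamma}(\T^d)\mid H(x,Dv,m)\le\lambda\text{ a.e.}\}$. In particular, $\cE$ is convex.
\end{lemma}

\begin{proof}
Let $u\in\cE$ and $H(x,Dv,m)\le\lambda$ a.e. Then
\[
0\ge m\big(H(x,Dv,m)-H(x,Du,m)\big)\ge mD_pH(x,Du,m)\cdot D(v-u)\quad\text{a.e.}
\]
The last function has integral zero, so both inequalities are equalities. By strict convexity, $Dv=Du$ a.e.\ in $\{m>0\}$. Hence $v\in\cE$. The other inclusion is part of the definition.
\end{proof}

\begin{proposition}\label{prop:unique}
Every minimizer $v$ of \eqref{select} satisfies $H(x,Dv,0)\ge\lambda$ in $\Omega$ in the viscosity sense, and $H(x,Dv,m)=\lambda$ a.e.\ in $\Omega$. Any two minimizers differ by a constant on $\overline\Omega$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:reg} and \ref{lem:Q}, $v$ is continuous and differentiable a.e. Suppose that a $C^1$ function $\phi$ touches $v$ from below at $x_0\in\Omega$, and that $H(x_0,D\phi(x_0),0)<\lambda$. After subtracting $|x-x_0|^2$ from $\phi$, we find a ball $B=B_\rho(x_0)\subset\Omega$ in which
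\[
v\ge\phi+|x-x_0|^2\quad\text{and}\quad H(x,D\phi,0)<\lambda.
\]
Let $w:=\max\{v,\phi+\rho^2/4\}$ in $B$, and $w:=v$ elsewhere. Then $O:=\{w>v\}$ is a nonempty open subset of $B_{\rho/2}(x_0)$, and
\[
H(x,Dw,m)\le H(x,D\phi,0)<\lambda\quad\text{a.e. in }O.
\]
By Lemma \ref{lem:sub}, $w\in\cE$. Elements of $\cE$ satisfy the first equation of \eqref{EP} a.e.\ in $\{m>0\}$, so the strict inequality forces $m=0$ a.e.\ in $O$. Consequently,
\[
\int(w-v)(m-\nu)=-\int_O(w-v)\nu<0,
\]
contrary to the minimality of $v$. This proves the supersolution property.

It follows that $H(x,Dv,0)\ge\lambda$ at each point of $\Omega$ where $v$ is differentiable. Hence $H(x,Dv,m)=\lambda$ holds also a.e.\ in $\Omega\cap\{m=0\}$. If $v_1$ and $v_2$ are minimizers, so is $(v_1+v_2)/2$, and all three functions satisfy this equation. Strict convexity gives $Dv_1=Dv_2$ a.e.\ in the connected open set $\Omega$.
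\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Consider a sequence satisfying \eqref{subseq}. We first repeat the computation of \cite{GMT,MT}. For $v\in\cE$, the two continuity equations and $\int m^\e=\int m$ give
\begin{equation}\label{identity}
\begin{split}
0\le\frac1\e\int\cD\big(x,z^\e,(-\lambda,Dv)\big)
&=\int(m^\e-m)u^\e+\int(\nu-m^\e)(u^\e-v)\\
&=\int\nm{v}\,m^\e-\int\nm{u^\e}\,m .
\end{split}
\end{equation}
In the limit we see that $u$ minimizes \eqref{select}. Since $\int u\nu=0$, Proposition \ref{prop:unique} shows that $u|_{\overline\Omega}$ does not depend on the sequence. In view of Propositions \ref{prop:exist} and \ref{prop:stab}, only the strong convergence of the gradients remains. By \eqref{unif}, it is enough to prove that $Du^\e\to Du$ in measure on $Z:=\Omega\cap\{m=0\}$.

Let $Z_\e:=Z\cap\{m^\e\le1\}$, so that $|Z\setminus Z_\e|\to0$. By (A2), $|Du|\le C$ on $Z$ and $|Du^\e|\le C$ on $Z_\e$. Set
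\[
B^\e:=H(x,Du^\e,0)-H(x,Du,0)-D_pH(x,Du,0)\cdot D(u^\e-u)\ge0.
\]
Since $H(x,Du,0)=\lambda$ a.e.\ in $Z$ and $H(x,Du^\e,m^\e)\le-\e u^\e$, we have
\begin{align*}
\int_{Z_\e}B^\e\le{}&\int_{Z_\e}\big(H(x,Du^\e,0)-H(x,Du^\e,m^\e)\big)-\int_{Z_\e}(\e u^\e+\lambda)\\
&-\int\one_{Z_\e}D_pH(x,Du,0)\cdot D(u^\e-u).
\end{align*}
The first term tends to $0$ because $m^\e\to0$ in measure on $Z$. The other two tend to $0$ by \eqref{subseq}. By strict convexity and compactness, for each $\eta>0$ there is $C_\eta$ with $|Du^\e-Du|\le\eta+C_\eta B^\e$ on $Z_\e$. This gives the convergence in measure.
\end{proof}

\section{The additive constant}\label{sec:const}
In this section $H$ is separable and $\nu\equiv M$. We drop the subscript $M$ when the mass is fixed. Taking $v=\bar u$ in \eqref{identity} and using Theorem \ref{thm:strong}, we obtain the basic estimate
\begin{equation}\label{small}
\int\cD(x,z^\e,\bar z)=o(\e),\qquad\text{where }\bar z:=(-\lambda,D\bar u).
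\end{equation}

\subsection{Convergence in the mean}
Let $g(x,\cdot)$ be the inverse of $f(x,\cdot)$, extended by $0$ to $(-\infty,f(x,0)]$, and let $G(x,a):=\int_{-\infty}^ag(x,s)\,ds$. The function $\cG(x,s,p):=G(x,s+H_0(x,p))$ is convex and $C^1$ in $z=(s,p)$, with $D_z\cG=(\mu,J)$. Hence the weak solutions minimize the convex functionals of \cite{CG,MT}. More precisely, $u^\e_M$ and $(\bar u_M,\lambda_M)$ attain
\begin{align}
I_\e(M)&:=\min_{u\in W^{1,\gamma}\cap L^\infty}\int\big(\cG(x,\e u,Du)-\e Mu\big),\label{Ie}\\
I_0(M)&:=\min_{(v,\ell)\in W^{1,\gamma}\times\R}\int\big(\cG(x,-\ell,Dv)+M\ell\big),\notag
\end{align}
respectively.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
For small $\e$, Proposition \ref{prop:exist} applies to all $M\le2b$. As minima of affine functions, $I_\e$ and $I_0$ are concave on $(0,2b)$. They have the supergradients $-\e\int u^\e_M$ and $\lambda_M$ at $M$. Therefore
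\[
\int_a^bc_\e(M)\,dM=\frac{I_0(b)-I_\e(b)}{\e}-\frac{I_0(a)-I_\e(a)}{\e}.
\]
For fixed $M$, since $\div J(x,\bar z)=0$,
\[
I_\e(M)-I_0(M)=\int\big(\cG(x,z^\e)-\cG(x,\bar z)-D_z\cG(x,\bar z)\cdot(z^\e-\bar z)\big)+\e\int\nm{u^\e}\,m.
\]
By convexity, the first integrand lies between $0$ and $\cD(x,z^\e,\bar z)$. Thus \eqref{small} gives $(I_0(M)-I_\e(M))/\e\to-\int\bar um=T(M)$.
\end{proof}

\subsection{Domain variations}
Now let $H$ be mechanical. Then $g$ and $G$ do not depend on $x$, and $g$ is $C^1$ with $g'>0$ on $(0,\infty)$. For any $\lambda<\max V$, the triple $(0,g(V-\lambda),\lambda)$ solves \eqref{EP} with mass $\int g(V-\lambda)$. By uniqueness and Lemma \ref{lem:sub}, with $W:=V-\lambda_M$,
\begin{equation}\label{explicit}
m=g(W),\qquad\int g(W)=M,\qquad\cE=\{v\mid K(x,Dv)\le W_-\text{ a.e.}\}.
\end{equation}
By Theorem \ref{thm:strong}, $K(x,D\bar u)=W_-$ a.e.

The constant $c_\e$ is determined by the identity $\int(m^\e-m)=0$. The difficulty is to control $(m^\e-m)/\e$ near the free boundary $\{W=0\}$. We do so with a flow which carries this boundary to the free boundaries of the nearby masses.

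Let $L(x,\cdot)$ be the convex conjugate of $K(x,\cdot)$. The function $L(x,b)$ is $C^1$, positively $r'$-homogeneous in $b$, and positive for $b\ne0$. Set
\[
U^\e:=u^\e+\frac\lambda\e,\quad K^\e:=K(x,Du^\e),\quad b^\e:=D_pK(x,Du^\e),\quad a^\e:=W+\e U^\e+K^\e.
\]
Then $m^\e=g(a^\e)$ and $L(x,b^\e)=b^\e\cdot Du^\e-K^\e=(r-1)K^\e$. Since $mW_-=0$ and $J(x,\bar z)=0$,
\[
\cD(x,z^\e,\bar z)=(m^\e-m)(a^\e-W_+)+mK^\e+m^\e\big(L(x,b^\e)+W_--b^\e\cdot D\bar u\big).
\]
All three terms are nonnegative; for the first, note that $m=g(W_+)$. By \eqref{small} and by \eqref{test} with $\phi=\bar u$,
\begin{gather}
\int(m^\e-m)(a^\e-W_+)+\int mK^\e=o(\e),\label{small2}\\
\frac1\e\int m^\e\big(L(x,b^\e)+W_-\big)=\int\bar u\,(M-m^\e)+o(1)\to T(M).\label{action}
\end{gather}

For the rest of this subsection, fix a regular mass $M$. Choose $\delta>0$ and $\chi\in C_c^\infty(\R;[0,1])$ such that $\chi=1$ on $[-2\delta,2\delta]$, and such that $W$ is $C^2$ with $DW\ne0$ near $W^{-1}(\supp\chi)$. Let $\Phi_t$ be the flow of the $C^1$ vector field
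\[
X:=-\chi(W)\frac{DW}{|DW|^2},
\]
which is extended by zero outside $W^{-1}(\supp\chi)$. Put
\[
W_t:=W\circ\Phi_t+t,\qquad\xi^\pm:=(1-\chi(W))\one_{\{\pm W>0\}},\qquad\zeta:=(m-M)\div X+\xi^+g'(W).
\]
Along the flow, $W$ solves $\dot y=-\chi(y)$. Hence $W_t=W+t(1-\chi(W))+O(t^2)$ uniformly, and $W_t=W$ on $\{|W|\le\delta\}$ for $|t|\le\delta$. Also $D\Phi_t=I+tDX+o(t)$ uniformly. Therefore, uniformly on $\T^d$,
\begin{gather}
(W_t)_-=W_--t\xi^-+o(t)\,W_-,\label{exp1}\\
\big(g(W_t)-M\big)\det D\Phi_t=m-M+t\zeta+o(t).\label{exp2}
\end{gather}
The mass with ergodic constant $\lambda-t$ is $M(t):=\int g(W+t)$. Integrating \eqref{exp2} and changing variables, we find that $M'(0)$ exists, and
\begin{equation}\label{kappa}
\kappa:=M'(0)=\int\zeta\ge\int_{\{W>0\}}g'(W)>0.
\end{equation}
The inequality follows from Fatou's lemma applied to the difference quotients of $M(t)$. Finally, set
\[
S^\e:=Du^\e\cdot(DX\,b^\e)-D_xK(x,Du^\e)\cdot X,\qquad P_\e:=\frac1\e\int m^\e(S^\e-\xi^-).
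\]
By homogeneity $|S^\e|\le CK^\e$, and clearly $\xi^-\le W_-/\delta$. Thus $P_\e$ is bounded as $\e\to0$, by \eqref{action}.

\begin{lemma}\label{lem:poho}
The constants $c_\e$ are bounded as $\e\to0$, and $P_\e=\kappa c_\e+\int\zeta\bar u+o(1)$.
\end{lemma}

\begin{proof}
At $u^\e\circ\Phi_t^{-1}$, the functional in \eqref{Ie} takes the value
\[
\int\Big(G\big(\e u^\e+K(\Phi_t,(D\Phi_t)^{-\top}Du^\e)+V\circ\Phi_t\big)-\e Mu^\e\Big)\det D\Phi_t ,
\]
which is minimal at $t=0$. The $t$-derivative of the integrand is bounded by $C(1+|Du^\e|^\gamma)$, so we may differentiate under the integral. Using $\int\div X=0$, we get
\[
\int\big(G(a^\e)-\e MU^\e\big)\div X=\int m^\e\big(S^\e+\chi(W)\big).
\]
Integration by parts gives $\int G(W)\div X=\int m\chi(W)$. We subtract this identity, and use $\int(m^\e-m)=0$, $1-\chi(W)=\xi^++\xi^-$ and $m\xi^-=0$. The result is
\begin{equation}\label{poho}
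\e P_\e=\int\big(G(a^\e)-G(W)-\e MU^\e\big)\div X+\int\xi^+(m^\e-m).
\end{equation}

We linearize the two terms. Since $G$ is convex and $G(W)=G(W_+)$,
\[
0\le G(a^\e)-G(W)-m(a^\e-W_+)\le(m^\e-m)(a^\e-W_+).
\]
Moreover $m(a^\e-W_+)=\e mU^\e+mK^\e$. By \eqref{small2},
\begin{equation}\label{lin1}
\|G(a^\e)-G(W)-\e mU^\e\|_{L^1}=o(\e).
\end{equation}
Next, for each $\eta>0$ there is $C_\eta$ such that, for $\delta\le y\le\max W$ and $h\in\R$,
\[
|g(y+h)-g(y)-g'(y)h|\le\eta|h|+C_\eta\,h\big(g(y+h)-g(y)\big).
\]
For $|h|\le h_0(\eta)$ this follows from the continuity of $g'$. For $|h|>h_0(\eta)$, both $|h|$ and $|g(y+h)-g(y)|$ are bounded away from zero, so each is at most a constant times their product. We apply the inequality on $\{W\ge\delta\}$ with $y=W$ and $h=a^\e-W=\e U^\e+K^\e$. On this set $m\ge g(\delta)>0$. Since $\eta$ is arbitrary, \eqref{small2} and \eqref{expansion} give
\begin{equation}\label{lin2}
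\int\xi^+(m^\e-m)=\e\int\xi^+g'(W)U^\e+o(\e)(1+|c_\e|).
\end{equation}
Inserting \eqref{lin1} and \eqref{lin2} into \eqref{poho}, we obtain
\[
P_\e=\int\zeta U^\e+o(1)(1+|c_\e|)=\kappa c_\e+\int\zeta\bar u+o(1)(1+|c_\e|).
\]
Since $P_\e$ is bounded and $\kappa>0$, both assertions follow.
\end{proof}

The quantity $P_\e$ is also the first variation of the action in \eqref{action} along the flow. This connects it with $T$.

\begin{lemma}\label{lem:super}
If $c_{\e_n}\to c$ for some sequence $\e_n\to0$, then $c\in D^+T(M)$.
\end{lemma}

\begin{proof}
Define
\[
E_\e(t):=\frac1\e\int m^\e\big(L(\Phi_t,D\Phi_t\,b^\e)+(W_t)_-\big).
\]
We have $D_bL(x,b^\e)=Du^\e$ and $D_xL(x,b^\e)=-D_xK(x,Du^\e)$. Taylor expansion on the compact set $\T^d\times\{|b|=1\}$ and homogeneity give
\[
L(\Phi_t,D\Phi_t\,b^\e)=L(x,b^\e)+tS^\e+o(t)\,L(x,b^\e),
\]
where $o(t)$ is uniform in $x$ and $\e$. By \eqref{exp1} and \eqref{action}, $E_\e(t)=E_\e(0)+tP_\e+o(t)$ uniformly for small $\e$, and $E_\e(0)\to T(M)$.

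Let $v_t:=\bar u_{M(t)}$. By \eqref{explicit}, $K(x,Dv_t)\le(W+t)_-$ a.e. In particular, for small $|t|$ these functions are equi-Lipschitz, and they have mean zero. By \eqref{test} and the Fenchel inequality,
\[
\int(v_t\circ\Phi_t)(M-m^\e)=\frac1\e\int m^\e\,(D\Phi_t\,b^\e)\cdot(Dv_t\circ\Phi_t)\le E_\e(t).
\]
Let $\e=\e_n\to0$ with $t$ fixed. By Lemma \ref{lem:poho},
\[
\int(v_t\circ\Phi_t)(M-m)\le T(M)+t\Big(\kappa c+\int\zeta\bar u\Big)+o(t).
\]
On the other hand, by $\int v_t=0$, a change of variables and \eqref{exp2},
\[
T(M(t))=\int v_t\big(M-g(W+t)\big)=\int(v_t\circ\Phi_t)(M-m-t\zeta)+o(t).
\]
Hence
\begin{equation}\label{almost}
T(M(t))\le T(M)+t\kappa c+t\int\zeta\,(\bar u-v_t\circ\Phi_t)+o(t).
\end{equation}

Suppose that $T(M(t_j))\ge T(M)+t_j\kappa c+\eta|t_j|$ for some $\eta>0$ and some nonzero $t_j\to0$. Along a subsequence, $v_{t_j}$ converges uniformly to a function $v$ of mean zero. Since $K$ is convex in $p$, we have $v\in\cE$. Also $\int v(M-m)=\lim T(M(t_j))\ge T(M)$. Thus $v=\bar u$ by Theorem \ref{thm:strong}, and \eqref{almost} gives a contradiction. We conclude that $T(M(t))\le T(M)+t\kappa c+o(t)$. The map $t\mapsto M(t)$ is a homeomorphism near $0$, so the lemma follows from \eqref{kappa}.
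\end{proof}

\subsection{Convergence for almost every mass}
\begin{proof}[Proof of Theorem \ref{thm:ae}]
(i) The first assertion is given by Lemmas \ref{lem:poho} and \ref{lem:super}. If $M$ is regular and $c_\e(M)$ does not converge, then $D^+T(M)$ contains two numbers $c_1<c_2$. For a rational $c\in(c_1,c_2)$, the function $y\mapsto T(y)-cy$ has a strict local maximum at $M$. A real function has at most countably many strict local maxima, so there are at most countably many such $M$.

(ii) The function $g$ is continuous, monotone and $C^1$ away from $0$, so it is locally absolutely continuous. By Fubini's theorem, so is $\lambda\mapsto\int g(V-\lambda)$, which therefore maps null sets to null sets. By Sard's theorem, almost every mass is regular.

If $U^\e>0$ everywhere, then $m^\e=g(a^\e)\ge m$ with strict inequality on $\{W>0\}$. This is impossible, since the masses agree. Hence $\min U^\e\le0$, and \eqref{unif} gives $c_\e(M)\le\osc u^\e_M\le C_b$ for all $M\le b$ and all small $\e$. By Theorem \ref{thm:mean}, $T(M)-C_bM$ is nonincreasing on $(0,b]$. Thus $T$ is differentiable almost everywhere. At a point of differentiability $D^+T(M)=\{T'(M)\}$, and we conclude by (i) and \eqref{expansion}.
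\end{proof}

\begin{example}
Let $d=1$ and $H=\frac12p^2+V(x)-m$ with $V(x)=4-32\dist(x,\frac12\mathbb{Z})$. This is \cite[Example 1]{MT}, for which the limit of $\nm{u^\e}$ at $M=1$ was found there. Every $M\in(0,4)$ is regular, and $\lambda_M=4-4\sqrt M$. By uniqueness, $\bar u_M$ has period $\frac12$, so it is constant on $\{V\ge\lambda_M\}$. Up to a constant, it is therefore the largest element of $\cE_M$ vanishing on this set, namely $\frac{16}3\dist(x,\{V\ge\lambda_M\})^{3/2}$. It follows that
\[
T(M)=\frac{128}{15}\,M\Big(\frac{2-\sqrt M}{8}\Big)^{5/2}.
\]
For $M=1$ we have $\lambda=0$, and Theorem \ref{thm:ae} (i) gives
\[
u^\e\to\frac{16}{3}\dist\big(\cdot,\{V\ge0\}\big)^{3/2}-\frac{\sqrt2}{24}\quad\text{uniformly on }\T.
\]
\end{example}

\section{Lack of convergence}\label{sec:div}
We start with a separable Hamiltonian $\frac12p^2+V(x)-f(m)$ on $\T$, where $V$ is even and $f(0)=0$, and with $\nu\equiv M$. We keep the notation $g$, $W$, $U^\e$ and $K^\e=\frac12(u^\e_x)^2$. Formulas \eqref{explicit} and $\frac12\bar u_x^2=W_-$ do not require $f'>0$. By uniqueness, $u^\e$ and $m^\e$ are even. The flux is thus odd, and the second equation of \eqref{DP} becomes
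\begin{equation}\label{flux}
m^\e u^\e_x=\e\sigma^\e,\qquad\sigma^\e(x):=\int_0^x(m^\e-M)\,dy.
\end{equation}
By Theorem \ref{thm:strong}, $\sigma^\e$ converges uniformly to $\sigma(x):=\int_0^x(m-M)\,dy$. Almost everywhere in $\{m^\e=0\}$ we have $\sigma^\e=0$, and hence $0=\sigma^\e_x=-M$. So this set is null, and
\begin{equation}\label{HJ1}
m^\e>0,\qquad\e U^\e+K^\e+W=f(m^\e)\quad\text{a.e. in }\T.
\end{equation}

\subsection{An analytic example}
\begin{proof}[Proof of Theorem \ref{thm:div} {\rm(i)}]
Here $V\ge0$ and $\int V=1$. Thus $\lambda=0$, $m=V$ and $\bar u=0$, and
\[
\sigma(\tfrac14)=\frac83\int_0^{1/4}\cos^5(2\pi x)\,dx>0.
\]
Integrating \eqref{HJ1}, we get $c_\e=-\e^{-1}\int K^\e\le0$. In particular $u^\e\le1$ for small $\e$. On the interval $|x-\frac14|\le\e^{1/6}$ we have $V\le C\e^{2/3}$, and so $m^\e\le K^\e+C\e^{2/3}$. By \eqref{flux},
\[
2K^\e(K^\e+C\e^{2/3})^2\ge\e^2(\sigma^\e)^2\ge C^{-1}\e^2
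\]
on this interval. Hence $K^\e\ge c\,\e^{2/3}$ there for some $c>0$, and $c_\e\le-2c\,\e^{-1/6}$. We conclude by \eqref{expansion}.
\end{proof}

\subsection{Oscillation for a set of masses of positive measure}
We take a potential with two plateaus on which $\bar u$ has different values, and a coupling whose inverse has a singular part of Cantor type. Along one sequence $\e\to0$, the balance of mass forces $U^\e$ to vanish in the limit on the first plateau. Along another sequence it does so on the second.

\begin{proof}[Proof of Theorem \ref{thm:div} {\rm(ii)}]
\emph{Step 1: the data.}
Let $\psi\in C^\infty(\T)$ be even and supported in $[-\frac1{16},\frac1{16}]$, with $\psi(0)=3$ and $\psi'<0$ on $(0,\frac1{16})$. Set
\[
V(x):=-\psi(x-\tfrac14)-\psi(x+\tfrac14)-\psi(x-\tfrac12).
\]
The set $\{V=0\}$ is the union of $\Pi_1=\{|x|\le\frac3{16}\}$ and $\Pi_2=\{\frac5{16}\le|x|\le\frac7{16}\}$, of measures $\frac38$ and $\frac14$. For $\eta\in(0,1)$ we have $V'\ne0$ on the compact set $\{-2\le V\le-\eta\}$. Hence there is $\Lambda(\eta)>0$ such that
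\begin{equation}\label{coarea}
\int_{\{-2\le V\le-\eta\}}\varphi(V)\le\Lambda(\eta)\int_{-2}^0\varphi(y)\,dy\quad\text{for all continuous }\varphi\ge0.
\end{equation}
Put $\delta_0=\frac14$, and choose $\delta_n>0$ inductively so that
\begin{equation}\label{scales}
\e_n:=n\delta_n\le16^{-n}\min\{\delta_{n-1},\,1/\Lambda(\delta_{n-1}/2)\}\quad\text{for }n\ge1.
\end{equation}

Call $[1,2]$ the interval of generation $0$. From the middle of each interval of generation $n$, remove an open \emph{gap of order $n$} of length $4^{-n-1}$. This leaves two intervals of generation $n+1$. The resulting Cantor set $\mathcal C$ has measure $\frac12$, and the length $h_n$ of the intervals of generation $n$ satisfies $2^nh_n\to\frac12$.

We define $f$ by $f(0)=0$ and the following choice of $f'$. On $\mathcal C$ let $f'=0$. On each gap of order $n$, let $f'$ be a rescaled copy, with integral $\delta_n$, of a fixed smooth function which is positive on $(0,1)$ and flat at $0$ and $1$. On $[0,1)\cup(2,\infty)$ let $f'$ be smooth and positive, flat at $1$ and $2$, and equal to $1$ for large $m$, with $f(1)=\frac14$. Since $\sum_n4^{kn}\delta_n<\infty$ for every $k$, the function $f'$ is smooth, and flat on $\mathcal C$. The function $f$ is strictly increasing and has linear growth. Over an interval of generation $n$ it increases by $\sum_{j\ge n}2^{j-n}\delta_j\le2\delta_n$. In particular $f(2)<1$.

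For $m_0\in\mathcal C$, set $s:=f(m_0)$ and $M:=\int g(V+s)$. Then $\lambda_M=-s$ and $W=V+s$. The map $m_0\mapsto M$ is continuous and has difference quotients at least $\frac58$. So it is enough to show that $c_\e(M)$ is bounded and divergent for almost every $m_0\in\mathcal C$.

\emph{Step 2: the values of $\bar u$ on the plateaus.}
The function $\bar u$ is even, and $|\bar u_x|=\sqrt{2W_-}$. Thus $\bar u$ equals a constant $a_i$ on $\Pi_i$. Moreover $a_2-a_1=\int_Z\bar u_x$, where $Z:=\{W<0\}\cap(\frac3{16},\frac5{16})$ is an interval centered at $\frac14$. Let $\Delta:=\int_{3/16}^{5/16}(m_0-m)\,dx>0$. Then $M=m_0-3\Delta$, and
\[
\sigma(\tfrac14)=\tfrac14m_0-\tfrac12\Delta-\tfrac14M=\tfrac14\Delta>0.
\]
Since $\sigma$ decreases on $Z$, we have $\sigma\ge\Delta/8$ on $Z\cap\{x\le\frac14+\eta\}$ for some $\eta>0$. By \eqref{flux}, $u^\e_x>0$ on this set for small $\e$, and so $\bar u_x=\sqrt{2W_-}$ there. As $W$ is symmetric about $\frac14$ on $Z$, we conclude that $a_2>a_1$.

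\emph{Step 3: the balance of mass.}
By \eqref{flux}, $K^\e\le C\e^{4/3}$ wherever $m^\e\ge\e^{1/3}$. Hence
\[
g(W+\e U^\e)\le m^\e\le g(W+\e U^\e+C\e^{4/3})+\e^{1/3}.
\]
Define the nondecreasing function
\[
\Psi_\e(c):=\int\big(g(W+\e(c+\bar u))-g(W)\big).
\]
By \eqref{expansion}, for each $\eta>0$ and all small $\e$ we have $\Psi_\e(c_\e-\eta)\le0$ and $\Psi_\e(c_\e+\eta)\ge-\e^{1/3}$. Thus, for fixed $c$ and along any sequence $\e\to0$,
\begin{equation}\label{squeeze}
\Psi_\e(c)>0\ \Longrightarrow\ \limsup c_\e\le c,\qquad
\Psi_\e(c)<-\e^{1/3}\ \Longrightarrow\ \liminf c_\e\ge c.
\end{equation}
Let $c_*=1+\max|\bar u|$. Clearly $\Psi_\e(c_*)>0$. Since $f'$ is flat at $m_0$,
\[
\Psi_\e(-c_*)\le-\tfrac58\big(g(s)-g(s-\e)\big)\le-C^{-1}\e^{1/4}.
\]
By \eqref{squeeze}, $c_\e$ is bounded as $\e\to0$.

\emph{Step 4: two limit points.}
Let $I_n$ be the interval of generation $n$ containing $m_0$. Put $d_n=0$ if $I_n$ is the left part of $I_{n-1}$, and $d_n=1$ otherwise. Let $\theta_n:=(m_0-\min I_n)/h_n$. Consider a sequence of indices $n$ along which $(d_{n-1},d_n)=(0,1)$ and $\theta_n\to\theta$. We claim that, for $c\notin\{-a_1,-a_2\}$,
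\begin{equation}\label{profile}
\frac{\Psi_{\e_n}(c)}{h_n}\to\frac38\one_{\{c>-a_1\}}+\frac14\one_{\{c>-a_2\}}-\frac58\theta .
\end{equation}
The gaps adjacent to $I_n$ have orders $n-1$ and $n-2$. Their lengths are $o(h_n)$, and $f$ increases by at least $\delta_{n-1}$ over each of them. We split the integral defining $\Psi_{\e_n}(c)$ into four parts.
\begin{itemize}
\item On $\Pi_i$ we have $2\delta_n<\e_n|c+a_i|<\delta_{n-1}$ for large $n$. Hence $g(s+\e_n(c+a_i))$ lies in the right adjacent gap if $c>-a_i$, and in the left one if $c<-a_i$. The integrand equals $h_n(\one_{\{c>-a_i\}}-\theta_n+o(1))$.
\item On $\{-\delta_{n-1}/2<V<0\}$, both arguments of $g$ are within $\delta_{n-1}$ of $s$. The integrand is therefore $O(h_n)$, and the measure of this set tends to $0$.
\item On $\{-2\le V\le-\delta_{n-1}/2\}$, apply \eqref{coarea} with $\varphi(y)=g(y+s+C\e_n)-g(y+s-C\e_n)$. By \eqref{scales}, the contribution is $O(\e_n\Lambda(\delta_{n-1}/2))=o(h_n)$.
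\item On $\{V<-2\}$ the integrand vanishes for large $n$.
\end{itemize}
This proves \eqref{profile}. Note also that $\e_n^{1/3}=o(h_n)$.

If $\theta\in[\frac18,\frac14]$, the limit in \eqref{profile} is negative for $c<-a_2$ and positive for $c>-a_2$. Then \eqref{squeeze} gives $c_{\e_n}\to-a_2$. If $\theta\in[\frac12,\frac34]$, the sign changes at $-a_1$ instead, and $c_{\e_n}\to-a_1$.

Under the normalized Lebesgue measure on $\mathcal C$, the digits $d_n$ are independent and uniformly distributed. For almost every $m_0$, each of the words $01001$ and $0110$ therefore occurs infinitely often as $d_{n-1}d_nd_{n+1}\cdots$. Along the occurrences of the first word, the limit points of $\theta_n$ lie in $[\frac18,\frac14]$. Along those of the second, they lie in $[\frac12,\frac34]$. Hence both $-a_1$ and $-a_2$ are limit points of $c_\e$, and \eqref{expansion} completes the proof.
\end{proof}

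\subsection{Divergence modulo constants}
Fix $V$, $f$ and $M$ as in the last proof. Thus $c_\e$ diverges, while $|U^\e|\le N$ for some $N$ and all small $\e$.

\begin{proof}[Proof of Theorem \ref{thm:div} {\rm(iii)}]
Let $\tau(x_2):=2+\cos2\pi x_2$. Let $\omega$ be a smooth convex function which vanishes on $[-2\pi N,2\pi N]$ and satisfies $\omega''=1$ outside a compact set. On $\T^2$ take $\nu\equiv M$ and
\[
\tilde H(x,p,m):=\frac{p_1^2}{2\tau(x_2)}+\omega(p_2)+\tau(x_2)\big(W(x_1)-f(m)\big).
\]
Set $\tilde u^\e:=\tau(x_2)U^\e(x_1)$ and $\tilde m^\e:=m^\e(x_1)$. Both $\omega$ and $\omega'$ vanish at $\partial_2\tilde u^\e$, so this pair is a weak solution by \eqref{flux} and \eqref{HJ1}.

Let $(u,\rho)$ be another weak solution. As in Proposition \ref{prop:exist}, we have $\cD=0$ a.e.; this step uses only convexity. By (A3), $\rho=\tilde m^\e>0$ a.e. Then $\cD=0$ gives $\partial_1u=\partial_1\tilde u^\e$ and $\omega'(\partial_2u)\,\partial_2(u-\tilde u^\e)=0$. By convexity $\omega(\partial_2u)=0$, and the first equation of \eqref{DP} yields $u=\tilde u^\e$. Finally,
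\[
\nm{\tilde u^\e}=c_\e\cos2\pi x_2+\tau(x_2)\bar u(x_1)+o(1)
\]
uniformly, and this has no limit in the sense of distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div} {\rm(iv)}]
We work with even functions on $\R/4\mathbb{Z}$, and define them on $[0,2]$. Rescaling to $\T$ only changes the coefficient of $p^2$. Let $\phi\in C^\infty([\frac12,2])$ be equal to $1$ near $\frac12$ and to $0$ on $[1,2]$. Since $W(\frac12)<0$, there is a continuous function $\tilde W$ with
\[
\tilde W=W\ \text{ on }[0,\tfrac12],\qquad\tilde W<-\tfrac12N^2(\phi')^2\ \text{ on }[\tfrac12,1],\qquad\tilde W=x-\tfrac32\ \text{ on }[1,2].
\]
Define
\[
(\tilde u^\e,\tilde m^\e,\tilde\nu):=
\begin{cases}
(U^\e,\ m^\e,\ M)&\text{on }[0,\frac12],\\
\big(U^\e(\frac12)\phi,\ g(\tilde W),\ g(\tilde W)\big)&\text{on }(\frac12,2].
\end{cases}
\]
The support of $\tilde\nu$ is $[-\frac12,\frac12]\cup[\frac32,\frac52]$. The flux $\tilde m^\e\tilde u^\e_x$ vanishes on $(\frac12,2]$, and it has no jump at $\frac12$ because $\sigma^\e(\frac12)=0$. On $[\frac12,1]$ we have $\e\tilde u^\e+\frac12(\tilde u^\e_x)^2+\tilde W<0$ for small $\e$. Hence $(\tilde u^\e,\tilde m^\e)$ is a weak solution for the Hamiltonian $\frac12p^2+\tilde W-f(m)$ and the source $\tilde\nu$. By Proposition \ref{prop:exist}, every weak solution agrees with it on $\supp\tilde\nu$. The difference $\tilde u^\e(0)-\tilde u^\e(2)=c_\e+\bar u(0)+o(1)$ does not converge.
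\end{proof}

\end{document}
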